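\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newcommand{\Ll}{\mathscr{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\sumchi}{\sideset{}{^*}\sum_{\chi\bmod q}}

\title[The fourth moment of $\zeta'(\rho)$]
{The fourth moment of $\zeta'(\rho)$ and\\ Dirichlet $L$-functions of large conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The conjecture of Hughes, Keating and O'Connell on the moments of
$\zeta'(\rho)$ is open beyond the second moment. Assuming the generalized
Riemann Hypothesis, we show that the fourth moment is forced by approximate
information about other $L$-functions. Suppose that, for each large fixed $q$,
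the leading term of one case of the Ratios Conjecture holds on average over the
characters modulo $q$, up to errors that are summable over $q$. Then, for almost
all heights, $\zeta(s)$ satisfies the conjectured fourth moment formula, as well
as its hybrid Euler--Hadamard form for short Euler products. In particular, it
suffices to know that case of the Ratios Conjecture outside a thin set of
characters. The proof rests on a linear relation between moments of different
conductors, which comes from modular forms of large weight.
\end{abstract}

\maketitle

\section{Introduction}

Write $\rho=\beta+i\gamma$ for the non-trivial zeros of $\zeta(s)$, let $N(T)$
count those with $0<\gamma\le T$, and put $\Ll=\log T$. We are concerned with
the case $k=2$ of the moments
\[
J_k(T)=\frac1{N(T)}\sum_{0<\gamma\le T}|\zeta'(\rho)|^{2k}.
\]
On the Riemann Hypothesis (RH), Gonek \cite{G} showed that
$J_1(T)\sim\Ll^3/12$, and Ng \cite{Ng} showed that $J_2(T)\asymp\Ll^8$. The
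order of magnitude is now known on RH for every $k\ge0$, by Kirila \cite{K} and
Gao \cite{Gao}. Random matrix theory predicts the constants \cite{HKO}. For the
fourth moment the prediction is the following.

\begin{conjecture}\label{HKO}\textbf{\textup{(Hughes, Keating and O'Connell)}}
As $T\to\infty$,
\begin{equation}\label{J2}
J_2(T)\sim\frac{\Ll^8}{8640\,\zeta(2)}.
\end{equation}
\end{conjecture}

Bui, Gonek and Milinovich \cite{BGM} accounted for the two factors of this
constant with the hybrid product of Gonek, Hughes and Keating \cite{GHK}. Let
$P_X(s)=\exp\big(\sum_{2\le n\le X}\Lambda(n)n^{-s}/\log n\big)$. They computed
the moments of $P_X(\rho)$ on RH, and they conjectured that
\begin{equation}\label{hybrid}
\frac1{N(T)}\sum_{0<\gamma\le T}\big|\zeta'(\rho)P_X(\rho)^{-1}\big|^4
\sim\frac1{8640}\frac{\Ll^8}{(e^{\gamma_0}\log X)^4}
\end{equation}
when $X\to\infty$ with $X\ll\Ll^{2-\varepsilon}$, where $\gamma_0$ is Euler's
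constant. Their splitting conjecture says that $J_2(T)$ is asymptotic to the
product of \eqref{hybrid} and the fourth moment of $P_X(\rho)$.

The difficulty with the fourth moment is quite specific. Contour integration
turns it into a sum $\sum_{n\ll T^2}b(n)n^{-1/4}e(2\sqrt n)$, where $b(n)$ are
the coefficients of $\zeta'(s)^5/\zeta(s)$ and $e(x)=e^{2\pi ix}$. The bound
that RH gives for this sum has the same order as the expected main term. The same
obstacle occurs for the sums $\sum_{p\le x}e(2\sqrt p)$ of Iwaniec, Luo and
Sarnak \cite{ILS}, where one would like an exponent below $3/4$.

In this paper we show that the fourth moment of $\zeta'(\rho)$ cannot deviate
from the prediction on its own. Any persistent deviation has to be balanced by
deviations for Dirichlet $L$-functions, and their total size must be infinite.
Hence an approximate result for large conductors, or an exact result with a thin
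set of exceptions, gives \eqref{J2} and \eqref{hybrid} for $\zeta(s)$ itself, for
almost all $T$ and slowly growing $X$. No uniformity in the conductor and no rate
of convergence in $T$ is required.

This falls short of a proof of Conjecture \ref{HKO}. The linear relation in
Theorem \ref{rule} needs only the generalized Riemann Hypothesis, but Theorem
\ref{main} has a further hypothesis on large conductors, which we have not
proved.

The passage from the Petersson formula to Dirichlet $L$-functions, and the
appearance of $e(2\sqrt n)$ after averaging over the weight, are taken from
\cite{ILS}. That is the closest earlier work in method. Fourth moments in the
weight aspect go back to Kuznetsov (see \cite{BF}), and a different reciprocity
for fourth moments of Dirichlet $L$-functions is proved in \cite{BHKM}. That the
zeros of $\zeta(s)$ and those of its twists constrain one another was observed
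by Linnik and by Sprind\v{z}uk \cite{S}, in connection with their real parts. We
do not know of an earlier constraint of the present kind on moment constants.

\section{Ratios of $L$-functions and the main results}

By GRH we mean the Riemann Hypothesis for all Dirichlet $L$-functions, including
$\zeta(s)$, and for the $L$-functions of holomorphic newforms with trivial
character.

For a primitive character $\chi$ modulo $q$, write
$L(s,\chi)=\X(s,\chi)L(1-s,\overline\chi)$. We omit $\chi$ from the notation when
$q=1$. For $u\in\mathbb C^5$ with all $|u_j|\le1/4$, put
\begin{equation}\label{F}
F_u(s,\chi)=\frac1{L(s,\chi)}\prod_{j=1}^5L\Big(s+\frac{u_j}{\Ll},\chi\Big)
=\sum_{n=1}^\infty\frac{a_u(n)\chi(n)}{n^s},
\qquad \sigma_0=\frac12+\frac1{\Ll}.
\end{equation}
On the critical line, $\X(s,\chi)^{-2}F_0(s,\chi)=|L(s,\chi)|^4$. Define
\begin{equation}\label{kappa}
\kappa(u)=12\sum_{1\le i<j\le5}
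\frac{u_iu_je^{-u_i-u_j}}{\prod_{l\ne i,j}(u_l-u_i)(u_l-u_j)}.
\end{equation}
This function is entire, by \eqref{kappaint} below. For a positive rational
number $\xi$, let
\[
\Delta(T;\chi,\xi,u)=\frac1{T\Ll^4}\int_1^T\X(s,\chi)^{-2}
\big(F_u(s,\chi)-\kappa(u)F_0(s,\chi)\big)\xi^{-it}\,dt,
\qquad s=\sigma_0+it.
\]
The recipe of Conrey, Farmer and Zirnbauer \cite{CFZ} gives ten main terms for
the mean of $\X^{-2}F_u\,\xi^{-it}$. To leading order they share one
arithmetical factor, and what remains is \eqref{kappa}. The Ratios Conjecture
therefore includes the following statement.

\begin{conjecture}\label{ratio}
Let $\chi$ be a fixed primitive character. Then $\Delta(T;\chi,\xi,u)\to0$ as
$T\to\infty$, for every fixed $\xi$ and every fixed real $u$.
\end{conjecture}

We measure its failure, on average over the characters modulo $q$, by
\[
E(q)=\sup_{\xi,u}\ \limsup_{T\to\infty}\
\bigg|\frac1{\varphi(q)}\sumchi\chi(\xi)\Delta(T;\chi,\xi,u)\bigg|.
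\]
Here the sum is over primitive characters, $u\in[-1/4,1/4]^5$, $\xi=m/n$ with
$(mn,q)=1$, and $\chi(\xi)=\chi(m)\overline\chi(n)$. On GRH each $E(q)$ is
finite, by Lemma \ref{GL1}. So the hypothesis \eqref{hyp} of our main theorem
places no condition on $\zeta(s)$, or on any finite set of conductors.

\begin{theorem}\label{main}
Assume GRH, and suppose that for some positive integer $q_0$,
\begin{equation}\label{hyp}
\sum_{(q,q_0)=1}E(q)<\infty .
\end{equation}
Then there is a set $\mathcal T\subset[2,\infty)$ of logarithmic density one such
that, for each fixed positive rational $\xi$, as $T\to\infty$ in $\mathcal T$,
\begin{equation}\label{twisted}
\sum_{0<\gamma\le T}|\zeta'(\rho)|^4\cos(\gamma\log\xi)
=\frac{\Ll^5}{1440\pi}\int_0^T|\zeta(\tfrac12+it)|^4\cos(t\log\xi)\,dt
+o(T\Ll^9).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor1}
Under the same hypotheses, \eqref{J2} holds as $T\to\infty$ in $\mathcal T$. So
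do \eqref{hybrid} and the splitting conjecture for $k=2$, if $X$ tends to
infinity sufficiently slowly. In particular, Conjecture \ref{HKO} is true if
$J_2(T)/\Ll^8$ has a limit.
\end{corollary}

There are $\asymp Q^2$ primitive characters of conductor at most $Q$. Almost $Q$
of them may be left out.

\begin{corollary}\label{cor2}
Assume GRH. Suppose that the number of primitive characters of conductor at most
$Q$ for which Conjecture \ref{ratio} fails is $O(Q/\log^2Q)$. Then \eqref{hyp}
holds, and so do the conclusions of Theorem \ref{main} and Corollary \ref{cor1}.
\end{corollary}

We now state the relation between the conductors. Fix an even, non-negative,
smooth function $h$ of mass $1$, supported on $1\le|w|\le2$. For large $K$ put
\[
\mathcal J_K(x)=\frac{2\pi}K\sum_{\substack{k\ge2\\k\text{ even}}}
i^k\,h\Big(\frac{k-1}K\Big)J_{k-1}(x).
\]
In this formula, and in Sections 3 and 4, $J_\ell$ is the Bessel function. We
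write $S(m,n;c)$ for the Kloosterman sum.

\begin{theorem}\label{rule}
Assume GRH. Fix integers $R\ge2$ and $m\ge1$, put $\xi=m/R$, and fix a real
function $V\in C_c^\infty(0,\infty)$. Take $\Ll=\log K^2$ in \eqref{F}, and for
$(c,R)=1$ let
\[
B_c(T;u)=\frac1c\sum_{n=1}^\infty\frac{a_u(n)S(m\overline R,n;c)}{\sqrt n}\,
\mathcal J_K\Big(\frac{4\pi\sqrt{\xi n}}c\Big)
V\Big(\frac{2\pi\sqrt{\xi n}}T\Big).
\]
Then
\[
\int_{K^2}^{K^4}\bigg|\sum_{(c,R)=1}B_c(T;u)\bigg|^2\frac{dT}T
\ll_{R,m,V}\Ll^8 .
\]
\end{theorem}

We shall see that, for $c$ up to about $T/K^2$, the term $B_c$ is essentially a
mean of $\X^{-2}F_u$ at height $T/c$ over the characters modulo $c$. Its natural
size is $\Ll^4$, so even one such term would contribute $\Ll^9$ to the integral.
Theorem \ref{rule} says that the terms cancel for most $T$.

Informally, the normalized errors $b(c)$ then satisfy $\sum_{(c,R)=1}b(c)=0$ for
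every $R$. If the series converges absolutely, we can make $R$ divisible by more
and more primes and conclude that $b(1)=0$. The example $b(c)=\mu(c)/c$ shows
that a bound $O(1/c)$ would not be enough for this step.

\section{Lemmas}

We assume GRH from now on. In this section $\Ll$ is a large parameter. The first
lemma removes the denominator from \eqref{F}.

\begin{lemma}\label{Harnack}
Let $L$ be analytic for $|w-s|\le2\delta$ and non-zero for $|w-s|<\delta$. If
$|w_j-s|\le\delta/3$ for $0\le j\le5$, then
\[
\bigg|\frac{L(w_1)\cdots L(w_5)}{L(w_0)}\bigg|
\le\frac1{\pi\delta^2}\iint_{|w-s|\le2\delta}|L(w)|^4\,dA(w).
\]
\end{lemma}

\begin{proof}
Let $M$ be the maximum of $|L|$ on $|w-s|\le\delta$. The function
$v=\log(M/|L|)$ is harmonic and non-negative inside this disc. Harnack's
inequality gives $v(s)/2\le v(w_j)\le2v(s)$, so the left-hand side is
$M^4\exp(v(w_0)-\sum_{j\ge1}v(w_j))\le M^4$. Now apply the sub-mean value
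inequality to $|L|^4$.
\end{proof}

For $s=\sigma_0+it$, let $F^*(t,\chi)$ be the supremum of the left-hand side in
Lemma \ref{Harnack} over the $w_j$, with $L=L(\cdot,\chi)$ and $\delta=1/\Ll$.
Thus $|F_u(s,\chi)|\le F^*(t,\chi)$.

\begin{lemma}\label{GL1}
For $\chi$ primitive modulo $q$ and $U\ge2$,
\[
\int_{-U}^UF^*(t,\chi)\,dt\ll q^2U(1+Ue^{-\Ll})\Ll^4 .
\]
\end{lemma}

\begin{proof}
We have $\int_{-U}^U|L(\sigma+it,\chi)|^4dt\ll qU\log^4(qU)$ for $\sigma=1/2$, by
\cite[Theorem 10.1]{M}. Convexity of mean values extends this to
$1/2\le\sigma\le3/4$. By the functional equation it holds for
$1/2-1/\Ll\le\sigma\le1/2$ with an extra factor $(qU)^{4/\Ll}$. Since
$(qU)^{4/\Ll}\log^4(qU)\ll q(1+Ue^{-\Ll})\Ll^4$, the result follows from Lemma
\ref{Harnack}.
\end{proof}

\noindent{\sc Remark.} Changing $\Ll$ by $O(1)$ in \eqref{F} moves each of the
six arguments in $F_u(\sigma_0+it,\chi)$ by $O(\Ll^{-2})$. By Cauchy's estimates
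and Stirling's formula, $\X^{-2}F_u$ then changes by $O_q(F^*(t,\chi)/\Ll)$ for
$1\le t\ll e^{\Ll}$. For fixed $q$, such a change affects our normalized means by
$o(1)$.

\begin{lemma}\label{Mellin}
Fix $C\ge2$. Let $Y>0$, and let $W$ be smooth and supported in $[Y/C,CY]$, with
$|x^jW^{(j)}(x)|\le1$ for $j\le10$. Put $\phi(x)=x^{-1/2}e^{-ix}W(x)$ and
$\widetilde\phi(z)=\int_0^\infty\phi(x)x^{z-1}dx$. For $z=\eta+iv$ with
$0\le\eta\le2$,
\begin{equation}\label{Mbound}
\widetilde\phi(z)\ll Y^{\eta-1}\Big(1+\frac{|v|}{1+Y}\Big)^{-4}.
\end{equation}
Suppose that $Y\ge1$. If $Y/(2C)\le v\le2CY$, then
\[
\widetilde\phi(z)=\sqrt{2\pi}\,e^{-\pi i/4}v^{z-1}e^{-iv}W(v)+O(Y^{\eta-2}),
\]
and otherwise $\widetilde\phi(z)\ll Y^{\eta-1/2}(Y+|v|)^{-5}$.
\end{lemma}

\begin{proof}
The phase $v\log x-x$ is stationary only at $x=v$, where its second derivative
is $-1/v$. The last two assertions follow from stationary phase and from repeated
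integration by parts. They imply \eqref{Mbound} for $Y\ge1$. For $Y<1$,
integration by parts gives $\widetilde\phi(z)\ll Y^{\eta-1/2}(1+|v|)^{-4}$.
\end{proof}

The next lemma is a form of the summation over weights in \cite[Section 8]{ILS}.

\begin{lemma}\label{Bessel}
We have
\[
\mathcal J_K(x)=-\sqrt{\frac\pi{2x}}\;
\Re\Big(e^{3\pi i/4}e^{-ix}\omega_K(x/K^2)\Big),
\]
where $y^j\omega_K^{(j)}(y)\ll y^{21/2}$ for all $y>0$ and $j\le10$. As
$K\to\infty$, $\omega_K$ converges locally uniformly on $(0,\infty)$ to
\[
\omega(y)=\int_{-\infty}^\infty h(w)e^{-iw^2/(2y)}\,dw .
\]
The functions $\omega(y)$ and $y\omega'(y)$ are bounded, and
$\omega(y)=1+O(1/y)$.
\end{lemma}

\begin{proof}
For odd $\ell>0$,
\[
(-1)^{(\ell-1)/2}J_\ell(x)
=\frac1{2\pi}\int_{-\pi}^\pi\sin(x\cos\theta)\cos\ell\theta\,d\theta.
\]
Let $\widehat h(v)=\int h(w)e^{iwv}dw$. Poisson summation over odd $\ell$ gives
\[
\mathcal J_K(x)=-\frac1{2K}\int_{-\infty}^\infty
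\widehat h(v)\sin\big(x\cos(v/K)\big)\,dv .
\]
This is the stated formula, with
\[
\omega_K(y)=e^{-\pi i/4}\sqrt{\frac y{2\pi}}\,I_K(y),\qquad
I_K(y)=\int_{-\infty}^\infty\widehat h(v)e^{iyK^2(1-\cos(v/K))}\,dv .
\]
Each derivative of $I_K$ is bounded uniformly in $K$. Also $I_K^{(j)}(0)$ is a
linear combination of the numbers $h(\ell/K)$ with $|\ell|\le j$, so it vanishes
for $j<K$. Taylor's theorem gives $y^jI_K^{(j)}(y)\ll y^{10}$ for $j\le10$.

Finally, $I_K(y)\to\int\widehat h(v)e^{iyv^2/2}dv$, and Fresnel's integral
identifies the limit of $\omega_K$. The last assertions hold because $\omega(y)$
is a Schwartz function of $1/y$ with value $1$ at $1/y=0$.
\end{proof}

In the last two lemmas, $\Ll=\log K^2$. For a newform $g$ of weight $k$ and level
$M$, let $\lambda_g(n)$ be its normalized Hecke eigenvalues, and let
$w_g=\Gamma(k-1)(4\pi)^{1-k}\|g\|^{-2}$, the norm being taken on
$\Gamma_0(M)\backslash\mathbb H$. We write
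\[
\mathcal A_M\,\Phi(g)=\frac1K\sum_{\substack{k\ge2\\k\text{ even}}}
h\Big(\frac{k-1}K\Big)\sum_gw_g\Phi(g),
\]
where $g$ runs over these newforms. We cannot afford to lose any power of $\Ll$,
so we prove the two upper bounds that we need.

\begin{lemma}\label{sieve}
If $|b_n|\le d(n)n^{-1/2}(1+n/K^2)^{-7}$, then
$\mathcal A_M\big|\sum_nb_n\lambda_g(n)\big|^2\ll\Ll^4$.
\end{lemma}

\begin{proof}
Extend the newforms to an orthogonal basis and apply Petersson's formula. The
average is at most
\[
O\Big(\sum_n|b_n|^2\Big)+\sum_{M|c}\frac1c\sum_{n_1,n_2}
b_{n_1}\overline{b_{n_2}}\,S(n_1,n_2;c)\,
\mathcal J_K\Big(\frac{4\pi\sqrt{n_1n_2}}c\Big).
\]
The first term is $O(\Ll^4)$. In the second, fix $c$ and restrict $n_i$ to a
dyadic range $[Z_i,2Z_i)$, with $Z_1\le Z_2$, say. Put $Y=\sqrt{Z_1Z_2}/c$ and
$z_i=Z_i/K^2$. The $\ell^2$-norm $\beta_i$ of $b_n$ on the $i$th range is
$O((\log2Z_i)^{3/2}(1+z_i)^{-7})$.

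Open the Kloosterman sum, localize $\mathcal J_K(x)$ smoothly to $x\asymp Y$,
and separate the variables by Mellin inversion on $\Re z=0$. By Lemma
\ref{Bessel}, \eqref{Mbound} and the mean value theorem for Dirichlet
polynomials, the contribution is
\[
\ll\Big(\frac Y{K^2}\Big)^{21/2}\frac{(Y+Z_1)^{1/2}(Y+Z_2)^{1/2}}Y\,\beta_1\beta_2
\ll c^{-9}z_1^5z_2^{11/2}\beta_1\beta_2 .
\]
The sum of this over $c$, $Z_1$ and $Z_2$ is $O(\Ll^3)$.
\end{proof}

\begin{lemma}\label{GL2}
For $s=\sigma+it$ with $|\sigma-1/2|\le3/\Ll$,
\[
\mathcal A_M|L(s,g)|^4\ll_M\Ll^4\,\frac{(1+|t|)^{40}}{(|t|+1/\Ll)^2}.
\]
\end{lemma}

\begin{proof}
The Hecke relations give
\[
L(s,g)^2=\sum_{(r,M)=1}\sum_{n\ge1}\frac{d(n)\lambda_g(n)}{(r^2n)^s}.
\]
Let $\Gamma_k(s)=(\sqrt M/2\pi)^s\Gamma(s+\frac{k-1}2)$. By the functional
equation,
\[
L(s,g)^2=I(s)+\frac{\Gamma_k(1-s)^2}{\Gamma_k(s)^2}I(1-s),\qquad
I(s)=\frac1{2\pi i}\int_{(8)}G_k(z)K^{2z}L(s+z,g)^2\frac{dz}z,
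\]
where $G_k(z)=e^{z^2}K^{-2z}\Gamma_k(s+z)^2/\Gamma_k(s)^2$. By Stirling's
formula, the coefficient of $I(1-s)$ is $O(1+|t|)$, and
$G_k(z)\ll(1+|t|)^{16}e^{-|z|}$ for $-1/4\le\Re z\le8$, uniformly for
$k\asymp K$. It suffices to treat $I(s)$.

For the terms with $r^2n\le K^2$, move the contour to $\Re z=-1/4$. The residue
at $z=0$ is
\[
\sum_{n\le K^2}\frac{d(n)\lambda_g(n)}{n^s}
\sum_{\substack{r\le K/\sqrt n\\(r,M)=1}}r^{-2s}.
\]
By Euler summation, the inner sum is $O_M\big((1+|t|)^2/(|t|+1/\Ll)\big)$.

Two integrals remain: one on $\Re z=-1/4$ with $r^2n\le K^2$, and one on
$\Re z=8$ with $r^2n>K^2$. In each, take out the factor $G_k(z)/z$. What is left
is $\sum b_n\lambda_g(n)$, with $b_n$ independent of $k$. Summing over $r$
absolutely gives $b_n\ll d(n)n^{-1/2}(1+n/K^2)^{-7}$. The result now follows from
Lemma \ref{sieve} and Minkowski's inequality.
\end{proof}

\section{Proof of Theorem \ref{rule}}

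Implied constants in this section may depend on $R$, $m$ and $V$. We write
$a(n)=a_u(n)$ and $\alpha_j=u_j/\Ll$.

For $f\in S_k(\Gamma_0(R))$, write $f(z)=\sum\psi_f(n)n^{(k-1)/2}e(nz)$ and
$f^*(z)=(\sqrt Rz)^{-k}f(-1/(Rz))$. Petersson's formula for the cusps $0$ and
$\infty$ (see \cite[Theorem 3.6]{I}, and \cite{KY} for the Kloosterman sums)
states that
\[
\frac{\Gamma(k-1)}{(4\pi)^{k-1}}\sum_f\overline{\psi_{f^*}(m)}\psi_f(n)
=2\pi i^k\sum_{(c,R)=1}\frac{S(m\overline R,n;c)}{c\sqrt R}
J_{k-1}\Big(\frac{4\pi\sqrt{mn}}{c\sqrt R}\Big),
\]
where $f$ runs over an orthonormal basis. By Mellin inversion,
\begin{equation}\label{spectral}
\sum_{(c,R)=1}B_c(T;u)=\frac{\sqrt R}{\pi i}\int_{(2)}\widetilde V(2s-1)
\Big(\frac T{2\pi\sqrt\xi}\Big)^{2s-1}\mathcal D(s)\,ds,
\end{equation}
where
\[
\mathcal D(s)=\frac1K\sum_{\substack{k\ge2\\k\text{ even}}}
h\Big(\frac{k-1}K\Big)\frac{\Gamma(k-1)}{(4\pi)^{k-1}}
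\sum_f\overline{\psi_{f^*}(m)}\sum_{n=1}^\infty\frac{a(n)\psi_f(n)}{n^s}.
\]

We use the basis of Blomer and Mili\'cevi\'c \cite[Lemma 2]{BM}. Each of its
members has the form $\|g\|^{-1}\sum_{d|R/M}\theta_d\,g|_d$. Here $g$ is a
newform of level $M|R$, $g|_d(z)=d^{k/2}g(dz)$ and $\theta_d\ll1$. Each $g$
occurs $O(1)$ times. Since $(g|_d)^*=\pm g|_{R/(Md)}$, Deligne's bound gives
$\psi_{f^*}(m)\ll\|g\|^{-1}$. Hence
\begin{equation}\label{Dbound}
\mathcal D(s)\ll\sum_{Md|R}\mathcal A_M|\mathcal D_{g,d}(s)|,
\qquad\text{where}\quad
\mathcal D_{g,d}(s)=\sum_{n=1}^\infty\frac{a(dn)\lambda_g(n)}{n^s},
\end{equation}
at all points with $\Re s>0$ to which these series continue.

We next factor $\mathcal D_{g,d}(s)$. Define $F_u(s,g)$ by \eqref{F}, with
$L(s,g)$ in place of $L(s,\chi)$. For $p\nmid R$, its Euler factor begins
\[
1+\frac{a(p)\lambda_g(p)}{p^s}
+\frac{a(p^2)\lambda_g(p^2)+a(p)^2-a(p^2)}{p^{2s}}+\cdots,
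\]
and
\[
a(p)^2-a(p^2)=\sum_{i<j}p^{-\alpha_i-\alpha_j}-\sum_jp^{-\alpha_j}+1.
\]
It follows that
\[
\mathcal D_{g,d}(s)=F_u(s,g)\mathcal Q(s)H_{g,d}(s),\qquad
\mathcal Q(s)=\frac{\prod_j\zeta(2s+\alpha_j)}
{\zeta(2s)\prod_{i<j}\zeta(2s+\alpha_i+\alpha_j)}.
\]
By Deligne's bound, the Euler product $H_{g,d}(s)$ converges absolutely and is
$O(1)$ for $\Re s\ge2/5$, uniformly in $g$. By GRH and Lemma \ref{Harnack},
$\mathcal D(s)$ is therefore analytic and of polynomial growth for
$\Re s\ge\sigma_0$. We move the contour in \eqref{spectral} to this line.

Let $s=\sigma_0+it$. If $|t|\le1$, every zeta-function in $\mathcal Q(s)$ has
modulus $\asymp(|t|+1/\Ll)^{-1}$. There are five in the numerator and eleven in
the denominator, so
\[
\mathcal Q(s)\ll(|t|+1/\Ll)^6 .
\]
For $|t|>1$ this follows from the classical bounds for $\zeta$ and $1/\zeta$.
By Lemmas \ref{Harnack} and \ref{GL2},
\[
\mathcal A_M|F_u(s,g)|\ll\Ll^4(1+|t|)^{40}(|t|+1/\Ll)^{-2}.
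\]
Thus \eqref{Dbound} gives $\mathcal D(\sigma_0+it)\ll\Ll^4(1+|t|)^{44}$.

Plancherel's theorem, applied to \eqref{spectral} in the variable $\log T$, now
shows that
\[
\int_0^\infty\bigg|\sum_{(c,R)=1}B_c(T;u)\bigg|^2T^{-4/\Ll}\frac{dT}T
\ll\int_{-\infty}^\infty\big|\widetilde V(2s-1)\mathcal D(s)\big|^2dt\ll\Ll^8 .
\]
Since $T^{-4/\Ll}\ge e^{-8}$ for $T\le K^4$, this proves Theorem \ref{rule}.
\qed

\section{Proof of Theorem \ref{main}}

\subsection{Initial setup}

Fix a positive rational $\xi$, a real $u$, and a real
$V\in C_c^\infty(0,\infty)$. Implied constants may depend on these. With
$\Ll=\log T$ and $s=\sigma_0+it$, define
\begin{equation}\label{DT}
D(T)=\frac1{\Ll^4}\,\Re\int_0^\infty\X(s)^{-2}
\big(F_u(s)-\kappa(u)F_0(s)\big)\xi^{-it}\,V\Big(\frac tT\Big)\frac{dt}t
\end{equation}
for large $T$, and put $D(T)=0$ otherwise. By Lemma \ref{GL1}, $D$ is bounded.
Our first goal is to show that
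\begin{equation}\label{goal}
\lim_{U\to\infty}\frac1{\log U}\int_1^UD(T)^2\frac{dT}T=0 .
\end{equation}

Let $R\ge2$ be a multiple of $q_0$ and of the numerator and denominator of $\xi$,
and put $m=\xi R$. Every prime factor of $m$ divides $R$. Fix $A\ge2$. In
Sections 5.1--5.3 we take $\Ll=\log K^2$ and $K^2\le T\le AK^2$, and we let
$K\to\infty$. All estimates are uniform in $T$.

Let $(c,R)=1$, so that $b=m\overline R$ is prime to $c$. In the sum
$S(b,n;c)=\sum_xe((b\overline x+nx)/c)$, expand $e(b\overline x/c)$ in characters
modulo $c$. The character induced by a primitive $\chi$ modulo $q$, where $c=qd$,
has Gauss sum $\mu(d)\chi(d)\tau(\chi)$. Hence
\[
S(m\overline R,n;c)=\sum_{\substack{qd=c\\(q,d)=1}}
\frac{\mu(d)r_d(n)}{\varphi(d)\varphi(q)}
\sumchi\chi(\xi)\chi(n)\overline\chi(d)^2\tau(\overline\chi)^2,
\]
where $r_d(n)$ is Ramanujan's sum. Now $r_p(n)$ equals $p-1$ if $p|n$, and $-1$
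otherwise. Writing $F_{u,p}$ for the Euler factor of $F_u$ at $p$, we obtain
\begin{equation}\label{Kc}
\begin{split}
\mathcal K_c(s)&:=c^{2s-2}\sum_{n=1}^\infty\frac{a_u(n)S(m\overline R,n;c)}{n^s}\\
&=\sum_{\substack{qd=c\\(q,d)=1}}\frac{q^{2s-2}}{\varphi(q)}
\sumchi\chi(\xi)\tau(\overline\chi)^2F_u(s,\chi)\Omega_d(s,\chi),
\end{split}
\end{equation}
where
\[
\Omega_d(s,\chi)=\frac{\mu(d)\overline\chi(d)^2d^{2s-2}}{\varphi(d)}
\prod_{p|d}\Big(p-1-\frac p{F_{u,p}(s,\chi)}\Big).
\]

Put
\[
\phi_c(x)=x^{-1/2}e^{-ix}\,V\Big(\frac{cx}{2T}\Big)
\omega_K\Big(\frac x{K^2}\Big).
\]
The coefficients $a_u(n)$ and the Kloosterman sums are real. So Lemma
\ref{Bessel} and Mellin inversion give
\begin{equation}\label{Bc}
B_c(T;u)=-\sqrt{\frac\pi2}\;\Re\bigg(\frac{e^{3\pi i/4}}{\pi i}\int_{(3/2)}
\widetilde\phi_c(2s-1)\big(4\pi\sqrt\xi\big)^{1-2s}\mathcal K_c(s)\,ds\bigg).
\end{equation}
We move the contour to $\Re s=\sigma_0$. By GRH the only poles crossed are those
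near $s=1$, in the term $q=1$ of \eqref{Kc}.

\subsection{The evaluation of $B_c$}

We begin with a bound that is uniform in $c$. By Lemma \ref{Bessel}, $\phi_c$ is
$O_A(c^{-10})$ times a function as in Lemma \ref{Mellin}, with $Y=T/c$. On the
circle $|s-1|=1/4$ we have $F_u(s)\ll1$ and $\Omega_c(s)\ll c$. By Lemma
\ref{Mellin}, the poles therefore contribute $O_A(c^{-2})$.

On $\Re s=\sigma_0$ we have $\Omega_d\ll1$, so
\[
\mathcal K_c(s)\ll c^{2/\Ll}\sum_{q|c}\frac1{\varphi(q)}\sumchi F^*(t,\chi).
\]
Apply \eqref{Mbound} and Lemma \ref{GL1} on the ranges $|t|\le2^j(1+Y)$, and
note that $(1+Y)/Y\le2c$. This gives
\begin{equation}\label{tail}
B_c(T;u)\ll_Ac^{-2}\Ll^4 .
\end{equation}

Now fix $c$. For squarefree $d|c$ we have, uniformly in $t$,
\[
\Omega_d(\sigma_0+it,\chi)=\prod_{p|d}\Theta_p\big(\chi(p)p^{-it}\big)+o(1),
\qquad
\Theta_p(z)=\frac{p(1-z/\sqrt p)^4-p+1}{p(p-1)z^2}.
\]
Expanding the product, we write it as $\sum_r\theta_d(r)\chi(r)r^{-it}$. This is
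a finite sum over positive rationals $r$ composed of primes dividing $d$, and the
coefficients do not depend on $\chi$. Put $\theta_d=0$ if $d$ is not squarefree,
and let $\nu(d)=\sum_r|\theta_d(r)|$. The coefficients of the Laurent polynomial
$\Theta_p$ are $O(p^{-3/2})$, so
\begin{equation}\label{nu}
\sum_{d=1}^\infty\nu(d)<\infty .
\end{equation}

For $t\ge1$, Stirling's formula gives
\[
\X(s,\chi)^{-2}=-i\,\tau(\overline\chi)^2q^{2s-2}
\Big(\frac t{2\pi}\Big)^{2s-1}e^{-2it}\big(1+O(1/t)\big),
\]
whatever the parity of $\chi$. Insert the asymptotic formula of Lemma
\ref{Mellin}, with $v=2t$, into \eqref{Bc}, and bound the error terms by Lemma
\ref{GL1}. We find that
\begin{equation}\label{Bcmain}
\begin{split}
B_c(T;u)=\frac12\,\Re\sum_{\substack{qd=c\\(q,d)=1}}\sum_r
\frac{\theta_d(r)}{\varphi(q)}&\sumchi\chi(\xi r)\\
&\times\int_0^\infty\frac{F_u(s,\chi)}{\X(s,\chi)^2}\,(\xi r)^{-it}\,
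\Upsilon_c(t)\,dt+o(\Ll^4),
\end{split}
\end{equation}
where $s=\sigma_0+it$ and $\Upsilon_c(t)=t^{-1}V(ct/T)\,\omega(2t/K^2)$.

\subsection{The separation of the term $c=1$}

Let
\[
b_c(T)=2\Ll^{-4}\big(B_c(T;u)-\kappa(u)B_c(T;0)\big).
\]
Since $\kappa(u)$ is real, \eqref{Bcmain} applies to this difference, with $F_u$
replaced by $F_u-\kappa(u)F_0$. By Lemma \ref{Bessel},
\[
\int_0^\infty t\,|\Upsilon_c'(t)|\,dt\ll1,
\]
uniformly in $A$ and $c$. On the support of $\Upsilon_c$ we have
$\log t=\Ll+O_{A,c}(1)$. We integrate by parts, and use the definition of $E(q)$
together with the remark after Lemma \ref{GL1}. This gives
\begin{equation}\label{ec}
\limsup_{K\to\infty}\ \sup_T|b_c(T)|\ll\sum_{qd=c}E(q)\nu(d).
\end{equation}
The implied constant is independent of $A$, $R$ and $c$.

By \eqref{hyp} and \eqref{nu}, the right-hand side of \eqref{ec} is summable over
$(c,q_0)=1$. Given $\varepsilon>0$, we can therefore choose $R$, divisible by
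sufficiently many primes, so that its sum over $c>1$ with $(c,R)=1$ is below
$\varepsilon$. This choice does not depend on $A$. The bound \eqref{tail} allows
us to pass to the limit term by term. Hence, for all large $K$,
\[
\sum_{\substack{c>1\\(c,R)=1}}|b_c(T)|\ll\varepsilon .
\]

For $c=1$ we have $q=d=r=1$ in \eqref{Bcmain}. First replace $\Ll$ by $\log T$,
using the same remark. Then use $\omega(y)=1+O(1/y)$ and Lemma \ref{GL1}. We
obtain $b_1(T)=D(T)+O(K^2/T)+o(1)$, and so
\[
D(T)=\sum_{(c,R)=1}b_c(T)+O\Big(\frac{K^2}T+\varepsilon\Big)
\]
for large $K$, with an implied constant independent of $A$ and $R$.

Theorem \ref{rule}, applied at $u$ and at $0$, now yields
\[
\limsup_{K\to\infty}\int_{K^2}^{AK^2}D(T)^2\frac{dT}T
\le C(R)+O(\varepsilon^2\log A),
\]
where $C(R)$ does not depend on $A$. Summing over the intervals $[A^j,A^{j+1}]$,
we see that the upper limit in \eqref{goal} is at most
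$C(R)/\log A+O(\varepsilon^2)$. Letting $A\to\infty$ and then $\varepsilon\to0$
proves \eqref{goal}.

\subsection{The sum over the zeros}

From now on $\Ll=\log T$. For each integer $j\ge2$, choose non-negative functions
$V_j,V_j^*\in C_c^\infty(0,\infty)$ with
\begin{equation}\label{Vj}
\big|y\mathbf 1_{(1/j,1]}(y)-V_j(y)\big|\le V_j^*(y),\qquad
\int_0^\infty V_j^*(y)\frac{dy}y\le\frac1j .
\end{equation}
Apply \eqref{goal} to all of these functions, all $\xi$, and all rational $u$.
There are countably many cases. A diagonal argument gives a single set
$\mathcal T$, of logarithmic density one, on which $D(T)\to0$ in every case.

Fix $\xi$ and one of these functions $V$. Let $I_T(u)$ be the expression
\eqref{DT} without the real part. The functions
$I_T(u)+\overline{I_T(\overline u)}$ are analytic and uniformly bounded for
$|u_l|<1/4$. Along $\mathcal T$ they tend to $0$ on a dense subset of the real
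cube. By Montel's theorem and the identity theorem, all their derivatives at $0$
tend to $0$.

Let $\partial$ be the operator $\prod_{l=1}^5(\partial/\partial u_l+\frac12)$
followed by evaluation at $u=0$. Then $\Re\,\partial I_T\to0$ along $\mathcal T$,
and
\[
\partial F_u(s)=\Ll^{-5}\,\frac{(\zeta'(s)+\frac12\Ll\zeta(s))^5}{\zeta(s)} .
\]
To compute $\partial\kappa$, we note that the residue theorem gives
\begin{equation}\label{kappaint}
\kappa(u)=-\frac6{(2\pi i)^2}\oint\!\oint
\frac{e^{-x-y}xy(x-y)^2}{\prod_{l=1}^5(x-u_l)(y-u_l)}\,dx\,dy,
\end{equation}
both contours enclosing all the $u_l$. Therefore
\[
\partial\kappa=-6\mathop{\mathrm{Res}}_{x=y=0}
\frac{e^{-x-y}(x-y)^2}{x^4y^4}\Big(\frac12+\frac1x+\frac1y\Big)^5 .
\]
By the binomial theorem and Vandermonde's identity, this equals
\begin{align*}
&12\sum_{n=0}^5\binom5n\frac{(-1)^n2^{n-5}}{(n+4)!}
\bigg(\binom{2n+4}{n+2}-\binom{2n+4}{n+1}\bigg)\\
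&\qquad=12\Big(\frac1{384}-\frac5{384}+\frac7{288}-\frac1{48}
+\frac{11}{1344}-\frac{143}{120960}\Big)=\frac1{1440}.
\end{align*}

For $t\ge1$, put $\mathcal Z(s)=\X(s)^{-1/2}\zeta(s)$, which is real on the
critical line. Let
\[
G(s)=\frac{\mathcal Z'(s)^5}{\mathcal Z(s)},\qquad
\mathcal C(s)=\cosh\big((s-\tfrac12)\log\xi\big).
\]
Then $G(1-\overline s)=-\overline{G(s)}$ and
$\mathcal C(1-\overline s)=\overline{\mathcal C(s)}$. The residue of $G$ at a
zero $\rho$ is $|\zeta'(\rho)|^4$, and this remains true at multiple zeros.

Integrate $G\mathcal C$ around the rectangle $|\Re s-1/2|\le1/\Ll$,
$1\le t\le U$, where $U\asymp T$. After changing $U$ by $O(1)$, we may suppose
that it is at distance $\gg1/\Ll$ from every ordinate. The standard bounds on RH
then give
\begin{equation}\label{residue}
\sum_{0<\gamma\le U}|\zeta'(\rho)|^4\cos(\gamma\log\xi)
=\frac1\pi\,\Re\int_1^UG(s)\mathcal C(s)\,dt+O(T^{1/2}),
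\qquad s=\sigma_0+it.
\end{equation}
Similarly, by Cauchy's theorem,
\begin{equation}\label{fourth}
\int_1^U\X(s)^{-2}F_0(s)\mathcal C(s)\,dt
=\int_1^U|\zeta(\tfrac12+it)|^4\cos(t\log\xi)\,dt+O(T^{1/2}).
\end{equation}
For $t\asymp T$ we have $-\X'(s)/\X(s)=\Ll+O(1)$. By Cauchy's estimates,
\[
G(s)=\Ll^5\X(s)^{-2}\,\partial F_u(s)+O\big(\Ll^4F^*(t)\big).
\]
Also $\mathcal C(s)=\frac12(\xi^{it}+\xi^{-it})+O(1/\Ll)$.

Apply partial summation to \eqref{residue} and \eqref{fourth}, and use
$\Re\,\partial I_T\to0$ for both $\xi$ and $1/\xi$. As $T\to\infty$ in
$\mathcal T$, we obtain
\begin{equation}\label{smooth}
\begin{split}
\sum_{\gamma>0}&|\zeta'(\rho)|^4\cos(\gamma\log\xi)\frac{V(\gamma/T)}\gamma\\
&=\frac{\Ll^5}{1440\pi}\int_0^\infty|\zeta(\tfrac12+it)|^4\cos(t\log\xi)
\frac{V(t/T)}t\,dt+o(\Ll^9).
\end{split}
\end{equation}

It remains to remove the weight. Take $V=V_j$ and multiply \eqref{smooth} by $T$.
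By \eqref{Vj}, the error in replacing the weight by the condition
$T/j<\gamma\le T$ is controlled by the case $\xi=1$, $V=V_j^*$ of \eqref{smooth}.
Ingham's formula
\begin{equation}\label{Ingham}
\int_0^T|\zeta(\tfrac12+it)|^4dt\sim\frac{T\Ll^4}{2\pi^2}
\end{equation}
shows that this error is $O(T\Ll^9/j)$ for large $T\in\mathcal T$. The same holds
for the error on the right-hand side. The zeros with $\gamma\le T/j$ contribute
$O(T\Ll^9/j)$, by Ng's upper bound \cite{Ng}, and so does the range $t\le T/j$,
by \eqref{Ingham}. Letting $j\to\infty$ gives \eqref{twisted}. \qed

\section{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor1}]
Taking $\xi=1$ in \eqref{twisted} and using \eqref{Ingham}, we get
\[
\sum_{0<\gamma\le T}|\zeta'(\rho)|^4\sim\frac{T\Ll^9}{2880\pi^3}.
\]
Since $N(T)\sim T\Ll/(2\pi)$, this is \eqref{J2}.

For fixed $X$, the Dirichlet series of $P_X(s)^{-2}$ has real coefficients and
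converges absolutely on the critical line. So $|P_X(1/2+it)|^{-4}$ is an
absolutely convergent linear combination of the functions $\cos(t\log\xi)$.
Therefore \eqref{twisted} gives
\[
\sum_{0<\gamma\le T}\bigg|\frac{\zeta'(\rho)}{P_X(\rho)}\bigg|^4
=\frac{\Ll^5}{1440\pi}\int_0^T
\bigg|\frac{\zeta(\frac12+it)}{P_X(\frac12+it)}\bigg|^4dt
+o\Big(\frac{T\Ll^9}{\log^4X}\Big).
\]
As $P_X$ depends only on $\lfloor X\rfloor$, this remains true when $X\to\infty$
sufficiently slowly. By \cite[Theorem 3]{GHK}, the integral is asymptotic to
$\frac1{12}T(\Ll/(e^{\gamma_0}\log X))^4$ whenever $X\to\infty$ with
$X\ll\Ll^{2-\varepsilon}$. This proves \eqref{hybrid}.

In the same range of $X$, the fourth moment of $P_X(\rho)$ is asymptotic to
$(e^{\gamma_0}\log X)^4/\zeta(2)$, by \cite[Theorem 2.2]{BGM}. Together with
\eqref{J2} and \eqref{hybrid}, this gives the splitting.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
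For a fixed primitive character $\chi$ modulo $q$, one has (see \cite{To})
\[
\int_1^T|L(\tfrac12+it,\chi)|^4dt\sim\frac{T\Ll^4}{2\pi^2}
\prod_{p|q}\frac{(1-1/p)^3}{1+1/p}.
\]
The product is at most $1$. Using this formula in the proof of Lemma \ref{GL1},
we find that $\limsup_T|\Delta(T;\chi,\xi,u)|$ is bounded by an absolute
constant. If Conjecture \ref{ratio} fails for $n_q$ primitive characters modulo
$q$, it follows that
\[
E(q)\ll\frac{n_q}{\varphi(q)}\ll\frac{n_q\log\log(3q)}q .
\]
Since $\sum_{q\le Q}n_q\ll Q/\log^2Q$, the series \eqref{hyp} converges.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} O. Balkanova and D. Frolenkov, \emph{The shifted fourth moment of
modular form $L$-functions in the weight aspect}, arXiv:2408.05306.

\bibitem{BHKM} V. Blomer, P. Humphries, R. Khan and M. B. Milinovich,
\emph{Motohashi's fourth moment identity for non-archimedean test functions and
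applications}, Compos. Math. \textbf{156} (2020), 1004--1038.

\bibitem{BM} V. Blomer and D. Mili\'cevi\'c, \emph{The second moment of twisted
modular $L$-functions}, Geom. Funct. Anal. \textbf{25} (2015), 453--516.

\bibitem{BGM} H. M. Bui, S. M. Gonek and M. B. Milinovich, \emph{A hybrid
Euler--Hadamard product and moments of $\zeta'(\rho)$}, Forum Math. \textbf{27}
(2015), 1799--1828.

\bibitem{CFZ} J. B. Conrey, D. W. Farmer and M. R. Zirnbauer,
\emph{Autocorrelation of ratios of $L$-functions}, Commun. Number Theory Phys.
\textbf{2} (2008), 593--636.

\bibitem{Gao} P. Gao, \emph{Sharp lower bounds for moments of $\zeta'(\rho)$},
preprint, 2021.

\bibitem{G} S. M. Gonek, \emph{Mean values of the Riemann zeta-function and its
derivatives}, Invent. Math. \textbf{75} (1984), 123--141.

\bibitem{GHK} S. M. Gonek, C. P. Hughes and J. P. Keating, \emph{A hybrid
Euler--Hadamard product for the Riemann zeta function}, Duke Math. J.
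\textbf{136} (2007), 507--549.

\bibitem{HKO} C. P. Hughes, J. P. Keating and N. O'Connell, \emph{Random matrix
theory and the derivative of the Riemann zeta function}, Proc. R. Soc. Lond. A
\textbf{456} (2000), 2611--2627.

\bibitem{I} H. Iwaniec, \emph{Topics in Classical Automorphic Forms}, American
Mathematical Society, 1997.

\bibitem{ILS} H. Iwaniec, W. Luo and P. Sarnak, \emph{Low lying zeros of families
of $L$-functions}, Publ. Math. IH\'ES \textbf{91} (2000), 55--131.

\bibitem{KY} E. M. K{\i}ral and M. P. Young, \emph{Kloosterman sums and Fourier
coefficients of Eisenstein series}, Ramanujan J. \textbf{49} (2019), 391--409.

\bibitem{K} S. Kirila, \emph{An upper bound for discrete moments of the
derivative of the Riemann zeta-function}, Mathematika \textbf{66} (2020),
475--497.

\bibitem{M} H. L. Montgomery, \emph{Topics in Multiplicative Number Theory},
Lecture Notes in Math. 227, Springer, 1971.

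\bibitem{Ng} N. Ng, \emph{The fourth moment of $\zeta'(\rho)$}, Duke Math. J.
\textbf{125} (2004), 243--266.

\bibitem{S} V. G. Sprind\v{z}uk, \emph{The vertical distribution of zeros of the
zeta-function and the extended Riemann hypothesis} (in Russian), Acta Arith.
\textbf{27} (1975), 317--332.

\bibitem{To} B. Topacogullari, \emph{The fourth moment of individual Dirichlet
$L$-functions on the critical line}, Math. Z. \textbf{298} (2021), 577--624.

\end{thebibliography}

\end{document}
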